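\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\step}[2]{\medskip\noindent\textit{#1 step}: #2\par\smallskip}

\title{Homogenization of high-contrast two-phase conductivities in a magnetic field.
A short proof by reciprocity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

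\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the law of Briane and Pater which expresses the homogenized
conductivity of a plane high-contrast two-phase medium in a magnetic field through the
zero-field one. The Dykhne transformation is replaced by a reciprocity inequality between
two currents, in which the Hall resistivity of the highly conducting phase does not appear.
This inequality yields the zero-field homogenized matrix, its Lipschitz dependence on the
phases, and the perturbation law. No compactness or duality theorem of homogenization is
assumed. The law for fibers in dimension three is also derived briefly.
\end{abstract}

\section{Introduction}

Sequences of conductivities with uniform upper and lower bounds are compact for the
$G$-convergence of Spagnolo \cite{Spa} and for the $H$-convergence of Murat and Tartar
\cite{MuTa}. Without the upper bound, nonlocal terms can arise in dimension three
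\cite{FeKh}. In the plane, Briane and Casado-D\'iaz \cite{BrCa} recovered compactness under
an $L^1$ bound by extending the div-curl lemma (see also \cite{BCM}), and Briane and Manceau
\cite{BrMa} obtained the Keller--Dykhne duality in that setting.

A magnetic field $h\in\R$ adds an antisymmetric part to the conductivity. Briane and Pater
\cite{BrPa} studied the plane two-phase medium
\begin{equation}\label{sigma}
\sigma_n(h):=(1-\chi_n)\big(\alpha_{1,n}I_2+\beta_1hJ\big)
+\chi_n\big(\alpha_{2,n}I_2+\beta_{2,n}hJ\big),
\qquad J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),
\end{equation}
where $\chi_n$ is the characteristic function of a set of measure $\theta_n\to0$, and
\begin{equation}\label{coef}
\alpha_{1,n},\alpha_{2,n}>0,\qquad\alpha_{1,n}\to\alpha_1>0,\qquad
\theta_n\alpha_{2,n}\to\alpha_2>0,\qquad\theta_n\beta_{2,n}\to\beta_2\in\R.
\end{equation}
Their main result (Theorem~2.2 of \cite{BrPa}) is that, if $\chi_n/\theta_n$ has a bounded
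weak-$*$ limit, the homogenized conductivity is
\begin{equation}\label{law}
\sigma_*(h)=\sigma_*^0\big(\alpha_1,\alpha_2+\alpha_2^{-1}\beta_2^2h^2\big)+\beta_1hJ,
\end{equation}
where $\sigma_*^0$ is the homogenized conductivity at zero field. This law was later used by
Camar-Eddine and Pater \cite{CaPa} for columnar structures.

To our knowledge, the proof in \cite{BrPa} is the only one for non-periodic media. It
symmetrizes $\sigma_n(h)$ exactly by a transformation of Dykhne \cite{Dyk} and Milton
\cite{Mil,MilBook}, whose coefficients are found from a quadratic equation and then expanded
as $n\to\infty$. Next, it shows with three families of correctors that this $n$-dependent
transformation passes to the limit. A separate series of energy estimates gives the regularity
of $\sigma_*^0$. The last two stages rest on the compactness theorem of \cite{BrMa}.

\bigskip
Here we do not transform the medium. After subtracting the constant matrix $\beta_1hJ$, which
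leaves the equation unchanged, the \emph{resistivity} reads
\[
\tau_n^{-1}I_2-\rho_n\chi_nJ,\qquad\text{with }\rho_n=O(\theta_n),
\]
and the scalar conductivity $\tau_n$ is precisely the one that occurs in \eqref{law}. So it
suffices to show that the Hall term $\rho_n\chi_nJ$ can be dropped. When two currents
$\xi_n,\eta_n$ are tested against each other, this term contributes
$\rho_n\chi_nJ\xi_n\cdot\eta_n$. Up to a small error, this is a bounded multiple of
$J(\sqrt{\theta_n}\,\xi_n)\cdot(\sqrt{\theta_n}\,\eta_n)$. Both rescaled currents tend weakly
to zero in $L^2$, so the \emph{classical} div-curl lemma disposes of their product. The outcome
is one inequality (Proposition~\ref{recip}), from which the whole theorem is read off
(Theorem~\ref{th2}).

The simplification lies in this inequality and its use. The other ideas are borrowed. That
constant antisymmetric parts of the conductivity and of the resistivity are harmless in the
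plane is the principle behind the Dykhne transformation (\cite{MilBook}, Chapter~4). The
construction of oscillating test functions by inverting a limit operator is that of
\cite{MuTa}. Lemma~\ref{dc} is a particular case of the div-curl results of
\cite{BrCa,BrMa,BrPa}. We prove it in full, with their stream function and an elementary form
of the non-concentration argument of Lions \cite{Lio}.

\bigskip
Section~\ref{s2} contains the proof of \eqref{law}. Section~\ref{s3}, which is independent,
gives a shortened proof of the three-dimensional law of \cite{BrPa}. The uniform convergence
and corrector results of \cite{BrPa} for periodic media are not considered.

\subsection*{Notations}
\begin{itemize}
\item $\Omega\subset\R^d$ is open and bounded, and $H^1_0(\Omega)$ is normed by
$\|\nabla u\|_{L^2}$;
\item $\M(\Omega)$ is the space of finite Radon measures, the dual of $\mathscr C_0(\Omega)$;
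\item $I_d$ is the identity matrix, and inequalities between matrices refer to their quadratic
forms;
\item $\E(h)x:=h\times x$ for $h,x\in\R^3$;
\item $c,C$ are positive constants independent of $n$.
\end{itemize}

We use the following notion of convergence \cite{BrCa,BrMa}.

\begin{Def}
Let $A_n,A_*\in L^\infty(\Omega)^{d\times d}$ be coercive. We say that $A_n$
$H(\M(\Omega)^d)$-converges to $A_*$ if, for each $f\in H^{-1}(\Omega)$, the potential $u_n$
and the current $\xi_n$ defined by
\begin{equation}\label{pb}
u_n\in H^1_0(\Omega),\qquad\xi_n=A_n\nabla u_n,\qquad-\divg\xi_n=f
\end{equation}
satisfy
\begin{equation}\label{cv}
u_n\wto u\ \text{ weakly in }H^1_0(\Omega),\qquad
\xi_n\wto\xi\ \text{ weakly-$*$ in }\M(\Omega)^d,
\end{equation}
with $\xi=A_*\nabla u$. Then $u$ is the unique solution in $H^1_0(\Omega)$ of
$-\divg(A_*\nabla u)=f$.
\end{Def}

Apart from the Lax--Milgram, Sobolev and Rellich theorems, the only result we quote is the
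classical div-curl lemma \cite{Mur}, in this form: \emph{if $p_n,q_n\wto0$ weakly in
$L^2(\Omega)^2$, and $\divg p_n,\curl q_n\to0$ strongly in $H^{-1}(\Omega)$, then
$p_n\cdot q_n\to0$ in $\D'(\Omega)$.}

\section{A plane medium without periodicity}\label{s2}

In this section $d=2$, and $\chi_n$ is the characteristic function of a measurable set
$\omega_n\subset\Omega$ such that
\begin{equation}\label{geom}
0<\theta_n:=|\omega_n|\to0,\qquad
\chi_n/\theta_n\wto a\in L^\infty(\Omega)\quad\text{weakly-$*$ in }\M(\Omega).
\end{equation}

\subsection{A reciprocity inequality}

\begin{Def}
Let $\gamma=(\gamma_1,\gamma_2)\in(0,\infty)^2$. A sequence of conductivities $A_n$ is
\emph{of type $\gamma$} if
\begin{equation}\label{type}
A_n^{-1}=\tau_n^{-1}I_2-\rho_n\chi_nJ,\qquad
\tau_n=(1-\chi_n)\gamma_{1,n}+\chi_n\,\gamma_{2,n}/\theta_n,
\end{equation}
where $(\gamma_{1,n},\gamma_{2,n})\to\gamma$ in $(0,\infty)^2$, and the real numbers $\rho_n$
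are $O(\theta_n)$. It is \emph{scalar} if $\rho_n=0$.
\end{Def}

For such a sequence, inversion of \eqref{type} in each phase shows that $A_n\ge cI_2$. Moreover,
\begin{equation}\label{tau}
\theta_n\tau_n\le C,\qquad\int_\Omega\tau_n\dx\le C,\qquad
\tau_n\wto m_\gamma:=\gamma_1+\gamma_2a\quad\text{weakly-$*$ in }\M(\Omega).
\end{equation}
The solution of \eqref{pb} satisfies $\xi_n\cdot\nabla u_n=|\xi_n|^2/\tau_n$. Testing the
equation with $u_n$, and using the Cauchy--Schwarz inequality for the last term below, we get
\begin{equation}\label{est}
\|u_n\|_{H^1_0}+\|\tau_n^{-1/2}\xi_n\|_{L^2}+\|\xi_n\|_{L^1}\le C\|f\|_{H^{-1}}.
\end{equation}
In particular, \eqref{cv} holds for a subsequence.

\begin{Lem}\label{dc}
Let $A_n$ be of type $\gamma$, and let $(u_n,\xi_n)$ satisfy \eqref{pb} and \eqref{cv}. Then
$\xi\in L^2(\Omega)^2$, and $\xi_n\cdot\nabla w_n\to\xi\cdot\nabla w$ in $\D'(\Omega)$ whenever
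$w_n\wto w$ weakly in $H^1_0(\Omega)$.
\end{Lem}

\noindent\textbf{Proof of Lemma \ref{dc}.}
For $\Phi\in\mathscr C_c(\Omega)^2$, \eqref{est} gives
$|\int\xi_n\cdot\Phi|^2\le C\int\tau_n|\Phi|^2$, and the right-hand side tends to
$C\int m_\gamma|\Phi|^2$. As $m_\gamma$ is bounded, $\xi\in L^2(\Omega)^2$.

Let $Q\Subset\Omega$ be an open square. The field $\xi_n-\xi$ is divergence free, so it equals
$J\nabla z_n$ in $Q$, for some $z_n\in H^1(Q)$ with zero mean. Since $\nabla z_n$ is bounded in
$L^1(Q)^2$ and tends to $0$ in $\D'(Q)^2$, Rellich's theorem gives $z_n\to0$ in $L^1(Q)$. Cut
$Q$ into equal squares $q$ of side $\delta$. The rescaled embedding $W^{1,1}\subset L^2$ reads
\[
\|z_n\|_{L^2(q)}\le C\big(\|\nabla z_n\|_{L^1(q)}+\delta^{-1}\|z_n\|_{L^1(q)}\big),
\]
with $C$ independent of $\delta$. By the Cauchy--Schwarz inequality,
\[
\sum_q\|\nabla z_n\|^2_{L^1(q)}\le
2\Big(\max_q\int_q\tau_n\dx\Big)\int_Q\frac{|\xi_n|^2}{\tau_n}\dx+2\delta^2\int_Q|\xi|^2\dx.
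\]
By \eqref{tau}, $\limsup_n\int_q\tau_n\le\delta^2\|m_\gamma\|_{L^\infty}$ for each $q$. Hence
$\limsup_n\|z_n\|^2_{L^2(Q)}\le C\delta^2$ for arbitrarily small $\delta$, that is, $z_n\to0$ in
$L^2(Q)$. Now for $\varphi\in\D(Q)$ we have $\int J\nabla(\varphi z_n)\cdot\nabla w_n=0$, so
\[
\int_Q\varphi\,(\xi_n-\xi)\cdot\nabla w_n\dx
=-\int_Qz_n\,J\nabla\varphi\cdot\nabla w_n\dx\longrightarrow0.
\]
Since $\xi\cdot\nabla w_n\to\xi\cdot\nabla w$ in $\D'(\Omega)$ and $Q$ is arbitrary, the lemma
follows.\qed

\medskip
We can now compare two media. For $\gamma,\gamma'\in(0,\infty)^2$, set
\[
\kappa(\gamma,\gamma'):=\max_{i=1,2}\frac{|\gamma_i-\gamma_i'|}{2\sqrt{\gamma_i\gamma_i'}}.
\]

\begin{Prop}\label{recip}
Let $A_n$ be of type $\gamma$, and let $\tau_n'I_2$ be a scalar sequence of type $\gamma'$. Let
$(u_n,\xi_n)$ and $(v_n,\eta_n)$ solve \eqref{pb} for $A_n$ and for $\tau_n'I_2$ respectively,
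with possibly different right-hand sides. If they converge to $(u,\xi)$ and $(v,\eta)$ in the
sense of \eqref{cv}, then
\begin{equation}\label{ineq}
|\xi\cdot\nabla v-\eta\cdot\nabla u|\le
\kappa(\gamma,\gamma')\,\big(\xi\cdot\nabla u+\eta\cdot\nabla v\big)
\quad\text{a.e. in }\Omega.
\end{equation}
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{recip}.}
Let $R_n:=\rho_n\chi_nJ\xi_n\cdot\eta_n$. From $\nabla u_n=\xi_n/\tau_n-\rho_n\chi_nJ\xi_n$ and
$\nabla v_n=\eta_n/\tau_n'$ we obtain
\[
\xi_n\cdot\nabla v_n-\eta_n\cdot\nabla u_n-R_n
=\Big(\frac1{\tau_n'}-\frac1{\tau_n}\Big)\,\xi_n\cdot\eta_n.
\]
The numbers $\kappa_n:=\|(\tau_n-\tau_n')/(2\sqrt{\tau_n\tau_n'})\|_{L^\infty}$ tend to
$\kappa(\gamma,\gamma')$, and
\[
|\xi_n\cdot\nabla v_n-\eta_n\cdot\nabla u_n-R_n|
\le\kappa_n\Big(\frac{|\xi_n|^2}{\tau_n}+\frac{|\eta_n|^2}{\tau_n'}\Big)
=\kappa_n\big(\xi_n\cdot\nabla u_n+\eta_n\cdot\nabla v_n\big).
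\]
Lemma~\ref{dc} identifies the limits of the four products of a current with a gradient. Testing
with nonnegative functions, we get \eqref{ineq} as soon as $R_n\to0$ in $\D'(\Omega)$. To see
this, write
\[
R_n=\frac{\rho_n}{\theta_n}\,J\big(\sqrt{\theta_n}\,\xi_n\big)\cdot
\big(\sqrt{\theta_n}\,\eta_n\big)-\rho_n(1-\chi_n)J\xi_n\cdot\eta_n.
\]
By \eqref{est}, both currents are bounded in $L^2(\Omega\setminus\omega_n)^2$, so the last term
tends to $0$ in $L^1(\Omega)$. By \eqref{tau} and \eqref{est}, the fields
$\sqrt{\theta_n}\,\xi_n$ and $\sqrt{\theta_n}\,\eta_n$ are bounded in $L^2(\Omega)^2$ and tend
to $0$ in $L^1(\Omega)^2$. Thus they tend weakly to $0$ in $L^2(\Omega)^2$. Their divergences
are $O(\sqrt{\theta_n})$ in $H^{-1}(\Omega)$, and $\curl J\xi_n=\divg\xi_n$. As
$\rho_n/\theta_n$ is bounded, the classical div-curl lemma shows that the first term tends to
$0$ in $\D'(\Omega)$.\qed

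\subsection{The homogenized law}

\begin{Theo}\label{th2}
Let $\Omega$ be a bounded open subset of $\R^2$, and assume \eqref{geom}. There are a
subsequence and a locally Lipschitz map
$\sigma_*^0:(0,\infty)^2\to L^\infty(\Omega)^{2\times2}$, whose values are symmetric and satisfy
\begin{equation}\label{bounds}
\gamma_1I_2\le\sigma_*^0(\gamma)\le(\gamma_1+\gamma_2a)I_2\quad\text{a.e. in }\Omega,
\end{equation}
with the following property. For all $h,\beta_1\in\R$ and all coefficients satisfying
\eqref{coef}, the conductivity \eqref{sigma} $H(\M(\Omega)^2)$-converges along this subsequence
to
\[
\sigma_*(h)=\sigma_*^0\big(\alpha_1,\alpha_2+\alpha_2^{-1}\beta_2^2h^2\big)+\beta_1hJ.
\]
\end{Theo}

\begin{Rem}
The case $h=0$ identifies $\sigma_*^0(\alpha_1,\alpha_2)$ as the zero-field limit, and
\eqref{bounds} implies the ellipticity bounds given for this matrix in \cite{BrPa}. So
Theorem~\ref{th2} contains Theorem~2.2 and Proposition~2.2 of \cite{BrPa}. We do not need their
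assumption $|\partial\Omega|=0$, and the Lipschitz estimate holds in $L^\infty$ instead of $L^1$.
\end{Rem}

\noindent\textbf{Proof of Theorem \ref{th2}.}
We first produce test functions for rational $\gamma$. We then apply \eqref{ineq} to construct
$\sigma_*^0$, and once more to identify the limit in a magnetic field.

\step{First}{Test functions.}
For $\gamma\in(0,\infty)^2\cap\mathbb Q^2$ and $f\in H^{-1}(\Omega)$, let $(v_n,\eta_n)$ solve
\eqref{pb} with the scalar conductivity $\tau_n=(1-\chi_n)\gamma_1+\chi_n\gamma_2/\theta_n$. By
linearity, \eqref{est} and the separability of $H^{-1}(\Omega)$, a diagonal extraction gives one
subsequence along which $(v_n,\eta_n)$ converges in the sense of \eqref{cv} for all such
$\gamma$ and $f$. This is the subsequence of the theorem.

Fix a rational $\gamma$, and let $Bf$ be the weak limit of $v_n$. The operator
$B:H^{-1}(\Omega)\to H^1_0(\Omega)$ is linear and bounded. For $\varphi\in\D(\Omega)$,
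\[
0\le\int_\Omega\tau_n|\nabla v_n-\nabla\varphi|^2\dx
=\langle f,v_n\rangle-2\langle f,\varphi\rangle+\int_\Omega\tau_n|\nabla\varphi|^2\dx.
\]
Letting $n\to\infty$ and optimizing in $\varphi$, we find
$\langle f,Bf\rangle\ge\|f\|_{H^{-1}}^2/\|m_\gamma\|_{L^\infty}$. By the Lax--Milgram theorem,
$B$ is bijective. Thus each $v\in H^1_0(\Omega)$ is the limit of the potentials $v_n$ for
exactly one $f$. We denote by $T_\gamma v\in L^2(\Omega)^2$ the limit of the corresponding
currents $\eta_n$.

\step{Second}{The zero-field matrix.}
Since $\kappa(\gamma,\gamma)=0$, Proposition~\ref{recip} gives
\[
T_\gamma v\cdot\nabla w=T_\gamma w\cdot\nabla v\quad\text{a.e. in }\Omega,
\qquad\text{for all }v,w\in H^1_0(\Omega).
\]
Given an open set $U\Subset\Omega$, fix a function $\psi\in\D(\Omega)$ equal to $1$ on $U$, and
put $w^\lambda:=\psi\,\lambda\cdot x$ for $\lambda\in\R^2$. Let $S_\gamma$ be the matrix field on
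$U$ with rows $T_\gamma w^{e_1},T_\gamma w^{e_2}$. Taking $w=w^{e_1}$ and $w=w^{e_2}$ above, we
obtain
\begin{equation}\label{local}
T_\gamma v=S_\gamma\nabla v\quad\text{a.e. in }U,\qquad\text{for all }v\in H^1_0(\Omega).
\end{equation}
With $v=w^{e_i}$, this says that the columns of $S_\gamma$ are also the $T_\gamma w^{e_i}$, so
$S_\gamma$ is symmetric. Since \eqref{local} determines $S_\gamma$ on $U$, these fields agree on
overlaps and define $S_\gamma$ a.e. in $\Omega$.

Consider the sequence $(v_n,\eta_n)$ associated with $v=w^\lambda$. For large $n$ we have
$\tau_n\ge\gamma_1$, and therefore
\[
\gamma_1\big(2\lambda\cdot\nabla v_n-|\lambda|^2\big)\le\eta_n\cdot\nabla v_n,\qquad
2\lambda\cdot\eta_n-\tau_n|\lambda|^2\le\eta_n\cdot\nabla v_n.
\]
In $\D'(U)$ we have $\nabla v_n\to\lambda$, $\eta_n\to S_\gamma\lambda$ and, by Lemma~\ref{dc},
$\eta_n\cdot\nabla v_n\to S_\gamma\lambda\cdot\lambda$. Hence
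$\gamma_1I_2\le S_\gamma\le m_\gamma I_2$ a.e.

For rational $\gamma,\gamma'$, Proposition~\ref{recip} with $u=v=w^\lambda$ yields
\[
|(S_\gamma-S_{\gamma'})\lambda\cdot\lambda|
\le\kappa(\gamma,\gamma')\,(S_\gamma+S_{\gamma'})\lambda\cdot\lambda.
\]
By symmetry, $\|S_\gamma-S_{\gamma'}\|_{L^\infty}\le
\kappa(\gamma,\gamma')\|m_\gamma+m_{\gamma'}\|_{L^\infty}$. So $\gamma\mapsto S_\gamma$ extends
to a locally Lipschitz map $\sigma_*^0$ on $(0,\infty)^2$, which is symmetric valued and
satisfies \eqref{bounds}.

\step{Third}{The magnetic field.}
Put $A_n:=\sigma_n(h)-\beta_1hJ$ and $b_n:=(\beta_{2,n}-\beta_1)h$. Then $A_n=\alpha_{1,n}I_2$
outside $\omega_n$, while in $\omega_n$
\[
A_n^{-1}=(\alpha_{2,n}I_2+b_nJ)^{-1}
=\frac{1}{\alpha_{2,n}+b_n^2/\alpha_{2,n}}\,I_2-\frac{b_n}{\alpha_{2,n}^2+b_n^2}\,J.
\]
The coefficient of $J$ is at most $1/(2\alpha_{2,n})=O(\theta_n)$ in absolute value. By
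\eqref{coef}, $A_n$ is thus of type
\[
\gamma:=\big(\alpha_1,\alpha_2+\alpha_2^{-1}\beta_2^2h^2\big).
\]
Let $f\in H^{-1}(\Omega)$, and let $(u_n,\xi_n)$ solve \eqref{pb}. Since $\divg J\nabla u_n=0$,
the function $u_n$ is also the potential associated with $\sigma_n(h)$. Take any further
subsequence for which \eqref{cv} holds. For rational $\gamma'$, Proposition~\ref{recip} with
$v=w^\lambda$ gives
\[
\big|\big(\xi-\sigma_*^0(\gamma')\nabla u\big)\cdot\lambda\big|
\le\kappa(\gamma,\gamma')\big(\xi\cdot\nabla u+\sigma_*^0(\gamma')\lambda\cdot\lambda\big)
\quad\text{a.e. in }U.
\]
Let $\gamma'\to\gamma$ along a sequence. As $U$ and $\lambda$ are arbitrary,
$\xi=\sigma_*^0(\gamma)\nabla u$ a.e. in $\Omega$. Consequently
\[
\sigma_n(h)\nabla u_n=\xi_n+\beta_1hJ\nabla u_n\wto\sigma_*(h)\nabla u
\quad\text{weakly-$*$ in }\M(\Omega)^2,
\]
and $-\divg(\sigma_*(h)\nabla u)=f$. By \eqref{bounds} this equation has a unique solution in
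$H^1_0(\Omega)$, so the last extraction was unnecessary.\qed

\section{A lattice of fibers in dimension three}\label{s3}

Let $\Omega=\widetilde\Omega\times(0,1)$, with $\widetilde\Omega\subset\R^2$ open and bounded,
and write $x=(x',x_3)$. Given positive sequences $\varepsilon_n,r_n\to0$, let $\chi_n$ be the
characteristic function of the fibers
$\{x\in\Omega:\operatorname{dist}(x',\varepsilon_n\mathbb Z^2)\le\varepsilon_nr_n\}$, and let
$\theta_n:=\pi r_n^2$. For $h\in\R^3$, set
\[
\sigma_n(h):=(1-\chi_n)\sigma_1+\chi_n\big(\alpha_{2,n}I_3+\beta_{2,n}\E(h)\big),
\qquad\sigma_1:=\alpha_1I_3+\beta_1\E(h).
\]
The following statement is Theorem~4.1 of \cite{BrPa}.

\begin{Theo}\label{th3}
Assume that $\alpha_1,\alpha_{2,n}>0$, $\theta_n\alpha_{2,n}\to\alpha_2>0$,
$\theta_n\beta_{2,n}\to\beta_2\in\R$ and $\varepsilon_n^2|\ln r_n|\to0$. Then $\sigma_n(h)$
$H(\M(\Omega)^3)$-converges to
\[
\sigma_*(h)=\sigma_1+
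\frac{\alpha_2\,(\alpha_2^2+\beta_2^2|h|^2)}{\alpha_2^2+\beta_2^2h_3^2}\;e_3\otimes e_3.
\]
\end{Theo}

\begin{Rem}
The plan of the proof is that of \cite{BrPa}. It is shortened by a test function supported at
the scale of the fibers, which replaces the logarithmic one, and by an explicit vector field,
which replaces the quoted Poincar\'e estimate. With $M:=\alpha_2I_3+\beta_2\E(h)$, the
coefficient of $e_3\otimes e_3$ is $1/(M^{-1}e_3\cdot e_3)$. As in the plane, the thin phase acts
only through the symmetric part of its resistivity.
\end{Rem}

\noindent\textbf{Proof of Theorem \ref{th3}.}
We may assume $r_n<1/4$. Let $\mu_n:=\chi_n/\theta_n$, which is bounded in $L^1(\Omega)$. Then
$\sigma_n(h)=(1-\chi_n)\sigma_1+\mu_nM_n$ with constant matrices $M_n\to M$. The potential $u_n$
associated with $\sigma_n(h)$ and $f\in H^{-1}(\Omega)$ satisfies
$\int(1+\mu_n)|\nabla u_n|^2\le C$, so $\mu_n\nabla u_n$ is bounded in $L^1(\Omega)^3$. For a
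subsequence, $u_n\wto u$ in $H^1_0(\Omega)$ and, weakly-$*$ in $\M(\Omega)^3$,
\begin{equation}\label{cur3}
\mu_n\nabla u_n\wto G,\qquad\sigma_n(h)\nabla u_n\wto\sigma_1\nabla u+MG.
\end{equation}

\step{First}{The measure $MG$ is parallel to $e_3$.}
Let $i\in\{1,2\}$. Choose $\Phi\in\D(\{y\in\R^2:|y|<2\})$ with $\Phi(y)=y_i$ for $|y|\le1$, and
set
\[
X_n(x):=\varepsilon_nr_n\sum_{k\in\mathbb Z^2}
\Phi\Big(\frac{x'-\varepsilon_nk}{\varepsilon_nr_n}\Big).
\]
The gradient of $X_n$ equals $e_i$ in the fibers, is uniformly bounded, and vanishes outside a
subset of $\Omega$ of measure $O(r_n^2)$. Thus $X_n\to0$ both uniformly and in $H^1(\Omega)$.
Testing the equation with $\varphi X_n$, where $\varphi\in\D(\Omega)$, gives
$\int\varphi\,\mu_nM_n\nabla u_n\cdot e_i\to0$. Hence $MG=j\,e_3$ for a scalar measure $j$.

\step{Second}{Proof of $G\cdot e_3=\partial_3u$.}
Define $\mathbb Z^2$-periodic functions on $\R^2$ by setting, for $y\in[-\frac12,\frac12]^2$,
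\[
\nu(y):=\frac4\pi\,1_{\{|y|<1/2\}},\qquad
F_n(y):=\frac{y}{2\pi|y|^2}\Big(\min\Big\{\frac{|y|^2}{r_n^2},1\Big\}-4|y|^2\Big)
1_{\{|y|<1/2\}}.
\]
The field $F_n$ is Lipschitz. In the cell it satisfies
$\divg F_n=\theta_n^{-1}1_{\{|y|<r_n\}}-\nu$ and $|F_n(y)|\le1/\max(|y|,r_n)$. Therefore
$\mu_n-\nu(x'/\varepsilon_n)$ is the divergence of $(\varepsilon_nF_n(x'/\varepsilon_n),0)$,
whose norm in $L^2(\Omega)^3$ is at most $C\varepsilon_n|\ln r_n|^{1/2}\to0$. Since $\nu$ has mean
$1$, the sequence $\nu(x'/\varepsilon_n)$ tends to $1$ weakly in $L^2(\Omega)$. It follows that
$\mu_n\to1$ strongly in $H^{-1}(\Omega)$. As $\mu_n$ does not depend on $x_3$, we get for
$\varphi\in\D(\Omega)$
\[
\int_\Omega\varphi\,\mu_n\,\partial_3u_n\dx=-\int_\Omega\mu_n\,u_n\,\partial_3\varphi\dx
\longrightarrow-\int_\Omega u\,\partial_3\varphi\dx.
\]

\step{Third}{Conclusion.}
The first two steps give $\partial_3u=(M^{-1}e_3\cdot e_3)\,j$. From $\E(h)h=0$ and
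$\E(h)^2=h\otimes h-|h|^2I_3$ we compute
\[
M^{-1}=\frac{\alpha_2^2I_3-\alpha_2\beta_2\E(h)+\beta_2^2\,h\otimes h}
{\alpha_2\,(\alpha_2^2+\beta_2^2|h|^2)}.
\]
So the limit current in \eqref{cur3} is $\sigma_*(h)\nabla u$. The limit problem has a unique
solution, and the whole sequence converges.\qed

\end{document}
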